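\documentclass[english]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title[Plasticity Kernels with Fading Memory]{Stochastic Models of Neural Plasticity:\\ Convergence and Fluctuations for Kernels with Fading Memory}
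\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In models of Spike-Timing-Dependent Plasticity, a slowly varying synaptic weight is driven by a functional of two fast spike trains, the \emph{plasticity kernel}. The averaging principle of Robert and Vignoud states that, for Markovian kernels, the scaled weight is tight on some time interval and that its limit points solve an averaged differential equation.

For a locally Lipschitz activation function, a nonexpansive reset and any kernel with summable memory, Markovian or not, we prove that this equation has a unique solution. The weight converges to it up to its blow-up time, at the optimal rate $\sqrt{\eps}$, and a functional central limit theorem is obtained. We also prove the conjecture of Robert and Vignoud on pair-based rules, for every integrable plasticity curve. Counterexamples show that, under the original assumptions alone, the weight need not converge and the fast process may have several invariant distributions.
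\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

A rule of Spike-Timing-Dependent Plasticity (STDP) prescribes how the weight of a synapse responds to the spike times of the two neurons that it connects. Robert and Vignoud~\cite{RV1} represent such a rule by a \emph{plasticity kernel}, a measure-valued functional of the two spike trains. In~\cite{RV2} they let the weight evolve $1/\eps$ times more slowly than the spikes and state an averaging principle, whose proof is in~\cite{RV3}. The present paper strengthens this theorem. References to these papers follow their arXiv versions.

A simple example shows the questions involved. It has three components.
\begin{enumerate}
\item The presynaptic spikes form a Poisson process with rate $\lambda$.
\item The membrane potential $X$ decays exponentially and jumps by the weight $W$ at each presynaptic spike. Postsynaptic spikes occur at rate $\beta(X)$.
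\item Each pair of a pre- and a postsynaptic spike adds $\eps\Phi(s_{\rm post}-s_{\rm pre})$ to $W$.
\end{enumerate}
Kempter, Gerstner and van Hemmen~\cite{KGH} argued that, on the timescale $1/\eps$, such a weight follows the equation
\begin{equation}\label{Kemp}
\frac{\diff w(t)}{\diff t}=\int_\R\Phi(u)\mu(u,w(t))\diff u,
\end{equation}
where $\mu(\cdot,w)$ is the cross-correlation of the trains at fixed weight $w$. If $\Phi$ is exponential on each half-line, the relevant past is summarized by a finite-dimensional vector, and the kernel is \emph{Markovian}. For an integrable $\Phi$ with one-sided limits at $0$, Relation~\eqref{Kemp} is conjectured in Appendix~B of~\cite{RV2}.

\subsection{Averaging Principles in the Literature}
Theorem~1 of~\cite{RV2} is the closest earlier result. It concerns Markovian kernels whose coefficients grow at most linearly (Assumptions~A and~B of that paper). It gives tightness on some interval $[0,S_0)$ and an ODE for the limit points. Uniqueness for the ODE, and hence convergence, is treated in~\cite{RV2} for three rules, with a linear activation function and no reset. The time $S_0$ is not identified with the blow-up time of the ODE, and there is no error estimate. The ODEs of exponential pair-based rules are analyzed in~\cite{RV4}. Helson~\cite{Hel} obtains an averaging principle for a different Markovian model.

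Gaussian fluctuations in averaging go back to Khasminskii~\cite{Kha}. For Markov processes with jumps, see Pakdaman, Thieullen and Wainrib~\cite{PTW} and Kang, Kurtz and Popovic~\cite{KKP}. This approach needs a solution of a Poisson equation that is regular in the slow variable, and such regularity is precisely the difficulty here. The recent works~\cite{KSV,Kag} allow non-Markovian fast processes, but the slow variable that acts on them is a pure jump process.

\subsection{Contributions}
The model and the main results are in Section~\ref{sec:model}. Theorem~\ref{th:av} extends the averaging principle up to the blow-up time, beyond linear growth, and to non-Markovian kernels. Theorem~\ref{th:main}, the main result, gives uniqueness, the rate $\sqrt\eps$ and the fluctuations. The proofs are in Sections~\ref{sec:coupling} and~\ref{sec:proofs} and in the Appendix.

Section~\ref{sec:pair} proves the conjecture above, without the condition at $0$. Section~\ref{sec:cal} treats triplet-based rules and calcium-based rules with thresholds, for which convergence is left open in~\cite{RV2}. Section~\ref{sec:counter} shows that convergence is false under Assumptions~A and~B alone, and that several of our hypotheses are sharp.

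We couple spike trains by Poisson embedding, as in Br\'emaud and Massouli\'e~\cite{BM}, and follow their last disagreement, as is usual for chains with infinite memory~\cite{BFG}. Domination by shot-noise processes is already used in~\cite{RV3}. The martingale decomposition is that of Gordin~\cite{Gor} and McLeish~\cite{McL}, with the $L^1$ version of Andrews~\cite{And}. The key additional step is to estimate the coupling \emph{conditionally on a dominating spike train}. This avoids the loss of exponent in H\"older's inequality, and gives Lipschitz bounds for kernels that are neither bounded nor continuous.

\section{A Scaled Model with General Kernels}\label{sec:model}

Let $\cN$ be a Poisson process on $\R$ with rate $\lambda>0$, and $\cP$ an independent Poisson process on $\R_+\times\R$ with rate $1$, the second coordinate being time. Their filtration is $(\cF_s)$, and $\E_k=\E[\,\cdot\mid\cF_k]$. For $k\in\Z$ we set $I_k=(k,k+1]$, and $H^{(k)}$ is the random variable $H$ composed with the time shift by $k$. The letters $C,c$ denote positive constants, which never depend on $\eps$.

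\subsection{The Scaled Process}
A \emph{train} $m=(m_1,m_2)$ is a pair of disjoint locally finite subsets of $\R$, identified with their counting measures. We write $\theta_am$ for the part of $m$ in $(a,\infty)$, translated by $-a$. A \emph{plasticity kernel} is a measurable map $\Gamma$ from trains on $(0,\infty)$ to $\R^q$-valued measures on $(0,\infty)$, finite on bounded sets, such that the restriction of $\Gamma(m)$ to $(0,s]$ depends only on that of $m$.

Given a predictable weight $(V(s))$, the potential $X$ and the train $\xi=(\xi_1,\xi_2)$ are defined by
\begin{equation}\label{fast}
\begin{cases}
\diff X(s)=-X(s)\diff s+V(s)\xi_1(\diff s)-g(X(s-))\xi_2(\diff s),\\
\xi_1(\diff s)=\cN(\diff s),\qquad \xi_2(\diff s)=\cP\big((0,\beta(X(s-))],\diff s\big).
\end{cases}
\end{equation}
The slow process $(Y_\eps(t))$ has values in $\R^d$, and its last coordinate is the synaptic weight $(W_\eps(t))$. The scaled system consists of~\eqref{fast} for $s>0$, with $X(0)=x_0$ and $V(s)=W_\eps(\eps s-)$, and of
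\begin{equation}\label{slow}
Y_\eps(t)=y_0+\int_0^tb(Y_\eps(u))\diff u+\eps\int_{(0,t/\eps]}\sigma(Y_\eps(\eps s-))\,\Gamma(\xi)(\diff s).
\end{equation}
Thus $s$ is the fast time and $t=\eps s$ the slow time.

The main model of~\cite{RV2} is the case $\Gamma=(\Gamma_p,\Gamma_d)$ and
\[
y=(\omega_p,\omega_d,w),\quad b(y)=(-\alpha\omega_p,-\alpha\omega_d,M(\omega_p,\omega_d,w)),\quad \sigma\Gamma=(\Gamma_p,\Gamma_d,0).
\]
The model without exponential filtering, in Appendix~A of~\cite{RV2}, has $d=1$.

\medskip\noindent{\bf Assumptions~G (General).} These are in force throughout.
\begin{enumerate}
\item {\sc Neuron.} The functions $\beta\ge0$ and $\bar g(x)=x-g(x)$ are continuous, $\beta(x)\le Ce^{C|x|}$, and there is $c_0$ such that $|\bar g(x)|\le\max(|x|,c_0)$ whenever $\beta(x)>0$.
\item {\sc Slow Variables.} The functions $b$ and $\sigma$ are continuous on a closed set $\cY\subset\R^{d-1}\times K_W$, where $K_W$ is a closed interval. For each $\eps$, $Y_\eps$ is an adapted c\`adl\`ag solution on $\R_+$ with values in $\cY$.
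\end{enumerate}
For closed $K_W$, they follow from Assumptions~A and~B of~\cite{RV2}, with $c_0=c_\beta+c_g$.

\medskip\noindent{\bf Assumptions~N (Regular Neuron).} The function $\bar g$ is $1$-Lipschitz, and
\[
|\beta(x)-\beta(x')|\le Ce^{C(|x|+|x'|)}|x-x'|.
\]
This allows rectified linear, sigmoidal and exponential activation functions, with no reset, a constant drop or a reset to $0$, subject to Assumptions~G.

\subsection{Two Classes of Plasticity Kernels}
A kernel is \emph{Markovian} if
\[
\begin{cases}
\Gamma(m)(\diff s)=n_0(Z(s))\diff s+n_1(Z(s-))m_1(\diff s)+n_2(Z(s-))m_2(\diff s),\\
\diff Z(s)=(k_0-\gamma\odot Z(s))\diff s+k_1(Z(s-))m_1(\diff s)+k_2(Z(s-))m_2(\diff s),
\end{cases}
\]
with $Z(0)=z_0\in\R_+^\ell$. Here $\odot$ is the coordinatewise product, $\gamma_*=\min_i\gamma_i>0$ and $k_0\in\R_+^\ell$. The functions $k_1,k_2$ are continuous and bounded from above, with $z+k_i(z)\in\R_+^\ell$. The functions $n_j$ are Borel, with polynomial growth.

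\medskip\noindent{\bf Assumptions~MK.} The kernel is Markovian. For each constant weight $w\in K_W$, the process $(X,Z)$ has a unique invariant distribution $\Pi_w$, and the function
\[
\psi(x,z)=n_0(z)+\lambda n_1(z)+\beta(x)n_2(z)
\]
is continuous $\Pi_w$-almost everywhere.

\medskip
The second class is defined with a train that does not depend on the weight. For $R\ge\max(1,c_0,|x_0|)$, put $\beta^*(r)=\sup_{|x|\le r}\beta(x)$ and
\begin{gather*}
S(s)=\int_{(-\infty,s]}e^{-(s-u)}\cN(\diff u),\qquad \Lambda(s)=\beta^*\big(R(2+S(s-))\big),\\
\cC(\diff s)=\cP\big((0,\Lambda(s)],\diff s\big),\qquad \xi^*=(\cN,\cC),\qquad N_k=(\cN+\cC)(I_k).
\end{gather*}
The points of $\cC$ are called \emph{candidates}. If $|V|\le R$, the inequality
\begin{equation}\label{env}
|X(s)|\le R(1+S(s))
\end{equation}
is preserved by the decay and by both types of jumps in~\eqref{fast}. Hence $\xi\le\xi^*$. By the formula for the Laplace transform of $\cN$, the variable $\sup_{I_k}S$ has all exponential moments. Therefore $N_k$ has all moments.

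\begin{definition}[Fading Memory]\label{def:mem}
A kernel has \emph{fading memory} if, for every large $R$, there are nonnegative measurable functions $D=D_{-1},D_0,D_1,\dots$ of $\xi^*$, with $\E D<\infty$ and $\E D_L\to0$, such that, almost surely,
\[
|\Gamma(m)|(I_k)\le D^{(k)},\qquad \big|\Gamma(m)(I_k)-\Gamma(\theta_{k-L}m)(I_L)\big|\le D_L^{(k)}
\]
for all integers $0\le L\le k$ and all trains $m\le\theta_0\xi^*$. It has \emph{summable memory} if, in addition,
\[
\sum_{L\ge-1}\sup_{L'\ge L}\|D_{L'}\|_p<\infty\quad\text{for all }p<\infty.
\]
\end{definition}
Thus $D_L$ bounds the error made by restarting the kernel $L$ time units in the past. We may and do assume that $D_L\le2D$.

For a Markovian kernel driven by any $m\le\xi^*$, started from $z_0$ at any time up to $k$,
\begin{equation}\label{Zstar}
\sup_{[k,k+1]}(1+|Z|)\le Z_k^*:=C\Big(1+\sum_{i\le k}e^{-\gamma_*(k-i)}N_i\Big).
\end{equation}
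The first inequality of Definition~\ref{def:mem} therefore always holds for such kernels, with $D=C(1+N_0)(Z_0^*)^C$, which has all moments.

\subsection{Averaging Principles}
Let $\xi^w$ be the train of~\eqref{fast} with constant weight $w$, started from $x_0$ at time $0$. When the limits exist, set
\[
\Psi(w)=\lim_{n\to\infty}\frac1n\E\big[\Gamma(\xi^w)((0,n])\big],\qquad
\Sigma(w)=\lim_{n\to\infty}\frac1n\mathrm{Cov}\big[\Gamma(\xi^w)((0,n])\big].
\]
With $w$ the last coordinate of $y$, the averaged equation in $\cY$ is
\begin{equation}\label{ODE}
\frac{\diff y(t)}{\diff t}=f(y(t)),\quad y(0)=y_0,\qquad f(y)=b(y)+\sigma(y)\Psi(w).
\end{equation}
Its \emph{blow-up time} $T^*$ is the infimum of the $t$ such that some solution on $[0,t)$ is unbounded, with $\inf\emptyset=\infty$. It is positive when $f$ is continuous.

\begin{theorem}[Averaging up to the Blow-up Time]\label{th:av}
Suppose either that Assumptions~MK hold, or that Assumptions~N hold and $\Gamma$ has fading memory. Then $\Psi$ exists and is continuous on $K_W$. In the first case $\Psi(w)=\Pi_w(\psi)$.

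Every sequence $\eps_n\to0$ has a subsequence along which $(Y_\eps(t),t<T^*)$ converges in distribution, and the limit solves~\eqref{ODE} almost surely. If~\eqref{ODE} has a unique solution $y$, then $Y_\eps\to y$ in probability, locally uniformly on $[0,T^*)$.
\end{theorem}

\begin{theorem}[Uniqueness, Rate and Fluctuations]\label{th:main}
Suppose that Assumptions~N hold, that $\Gamma$ has summable memory and that $b,\sigma$ are locally Lipschitz.
\begin{enumerate}
\item The function $\Psi$ is locally Lipschitz on $\R$, so that~\eqref{ODE} has a unique solution $y$. Moreover, $\Psi$ is differentiable at every $w\ne0$, and also at $0$ if $\beta$ and $g$ are.
\item For all $T<T^*$ and $p<\infty$, there is $C$ such that, for $\eps\in(0,1)$,
\[
\Big\|\,1\wedge\sup_{t\le T}|Y_\eps(t)-y(t)|\,\Big\|_p\le C\sqrt\eps.
\]
\item The function $\Sigma$ exists and is continuous. Suppose that $b,\sigma$ are restrictions of $\mathcal C^1$ functions and that $\Psi$ is differentiable at $w(t)$ for almost every $t$. Then $(Y_\eps-y)/\sqrt\eps$ converges in distribution on $[0,T^*)$ to the solution of
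\[
\diff\zeta(t)=f'(y(t))\zeta(t)\diff t+\sigma(y(t))\Sigma(w(t))^{1/2}\diff\mathcal B(t),\qquad\zeta(0)=0,
\]
where $f'$ is the Jacobian of $f$ and $\mathcal B$ a standard Brownian motion in $\R^q$.
\end{enumerate}
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item {\sc Comparison.} Theorem~\ref{th:av} contains Theorem~1 of~\cite{RV2} whenever $K_W$ is closed and $\Pi_w$ is unique. This uniqueness is asserted there, but it has to be assumed; see Proposition~\ref{ce:inv}.
\item {\sc Time Interval.} If $y$ is unique and $T^*<\infty$, then $y$ is unbounded on $[0,T^*)$, and $(Y_\eps)$ is not tight on $[0,T^*]$. The interval is thus maximal. If $K_W$ is bounded and $b,\sigma$ grow at most linearly, then $T^*=\infty$.
\item {\sc Rate.} By part~(a), the condition on $\Psi$ in part~(c) can fail only if $w(t)=0$ on a set of positive measure. By part~(c), the order $\sqrt\eps$ cannot be improved unless $\sigma\Sigma\sigma^\top$ vanishes along $y$.
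\end{enumerate}

\section{Coupling of Spike Trains}\label{sec:coupling}

In this section Assumptions~N hold, $\Gamma$ has fading memory and $R$ is large and fixed. A \emph{neuron} started at $a\in\Z\cup\{-\infty\}$ is an adapted solution $(X,\xi)$ of~\eqref{fast} from time $a$ on, which satisfies~\eqref{env} and has a predictable weight with $|V|\le R$. All neurons use the same $\cN$ and $\cP$. A \emph{mismatch} of two neurons is a candidate at which exactly one of them fires.

In Section~\ref{sec:pair}, all neurons will receive an additional presynaptic spike at time $0$. This adds $Re^{-s}\ind{s\ge0}$ to the bound~\eqref{env}. Lemma~\ref{lem:couple} is proved with the bound $R(2+S)$ and with at most $1+N_l$ presynaptic spikes in $I_l$, so that it covers this case.

\subsection{Conditional Estimates}
Let $U_s\Lambda(s)$ be the height of the point of $\cP$ at the candidate $s$. Let $\cE$ be the $\sigma$-field generated by $\xi^*$ and by the points of $\cP$ above the graph of $\Lambda$, and let $\cG_k=\cE\vee\cF_k$. Given $\cE$, the marks $U_s$ are independent and uniform on $[0,1]$. A neuron fires at $s$ if and only if $U_s\le\beta(X(s-))/\Lambda(s)$.

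If $\beta\equiv0$ there is no candidate. Otherwise $\Lambda\ge\beta^*(2R)>0$ for large $R$. Given $\cE$ and the earlier marks, $s$ is therefore a mismatch with probability at most
\begin{equation}\label{mis}
h(S(s))\,|X(s-)-X'(s-)|,\qquad\text{where } h(x)=Ce^{Cx}.
\end{equation}
For $l\in\Z$ and candidates $s>l$, define
\[
p_{l,s}=2R(2+S(l))h(S(s))e^{-(s-l)},\qquad \kappa_l=\sum_{s>l}p_{l,s}\,e^{(s+1-l)/2}.
\]
The sequence $(\kappa_l)$ is stationary, $\cE$-measurable and has all moments. Call $l$ \emph{good} if $\kappa_l\le1$, and set
\[
Q_{k,i}=\exp\big(-\tfrac12\#\{l\text{ good}:k\le l<i\}\big),\qquad G_{l,i}=e(1+N_l)\kappa_lQ_{l,i}.
\]
In particular $Q_{k,i}=1$ for $k\ge i$. Since $Q_{k,i}\le e^{(k-l)/2}Q_{l,i}$ for $k\ge l$,
\begin{equation}\label{key}
\sum_{s>l}p_{l,s}Q_{\lceil s\rceil,i}\le\kappa_lQ_{l,i}.
\end{equation}

\begin{lemma}\label{lem:good}
For each $p<\infty$, $\|Q_{l,l+n}\|_p+\|G_{l,l+n}\|_p\le Ce^{-c\sqrt n}$ for all $l\in\Z$ and $n\ge0$.
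\end{lemma}
\begin{proof}
As $Q\le1$, it suffices by H\"older's inequality to bound $\E Q_{0,n}$ for $n\ge1$.

Let $\hat\kappa$ be $\kappa_0$ with $S$ replaced by $1+S$ everywhere, including in $\Lambda$. Given $\cN$, it is an integral with finite mean against a Poisson process with locally finite intensity. Its part beyond a large time is at most $1/2$ with positive probability, and independently there may be no point before that time. Hence $c_1:=\P(\hat\kappa\le1/2)>0$.

Put $r=\lfloor\sqrt n\rfloor$ and let $l$ range over the multiples of $2r$ in $[0,n)$. There are at least $\sqrt n/2$ of them. Define $\kappa_l'$ as $\kappa_l$, with the sum restricted to $s\le l+r$ and with $S$ replaced everywhere by
\[
S^l(s)=1+\int_{(l-r,s]}e^{-(s-u)}\cN(\diff u)\le1+S(s).
\]
The $\kappa'_l$ are independent, and $\P(\kappa'_l\le1/2)\ge c_1$. If $S(l-r)\le e^r$, then $S\le S^l$ on $[l,\infty)$. Moreover, the terms $s>l+r$ of $\kappa_l$ have total mean at most $Ce^{-r/2}$. Outside an event of probability $Cne^{-r/2}$, every $l$ with $\kappa'_l\le1/2$ is thus good. It follows that
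\[
\E Q_{0,n}\le Cne^{-r/2}+\big(1-c_1(1-e^{-1/2})\big)^{\sqrt n/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:couple}
Consider two neurons started at or before time $k$.
\begin{enumerate}
\item If they have the same weight on $(k,\infty)$, then, for $i\ge k$,
\[
\P\big(\text{mismatch in }(i,\infty)\mid\cG_k\big)\le Q_{k,i}.
\]
\item If $X(k)=X'(k)$ and $|V-V'|\le\eta_l$ on $I_l$ for $k\le l\le i$, where the $\eta_l$ are $\cG_k$-measurable, then
\[
\P\big(\text{mismatch in }I_i\mid\cG_k\big)\le\sum_{l=k}^i\eta_lG_{l,i}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use backward induction on $k$, the case $k=i$ being trivial. If $k$ is not good, then $Q_{k,i}=Q_{k+1,i}$, and it suffices to condition on $\cG_{k+1}$.

Suppose that $k$ is good. Common spikes do not increase $|X-X'|$, because $\bar g$ is $1$-Lipschitz. Until the first mismatch after $k$, we thus have $|X(s)-X'(s)|\le2R(2+S(k))e^{-(s-k)}$. By~\eqref{mis}, this first mismatch is $s$ with conditional probability at most $p_{k,s}$. Condition on $\cG_{\lceil s\rceil}$, and use the induction hypothesis if $s\le i$ and the bound $1$ otherwise. By~\eqref{key}, the probability to be estimated is at most $\kappa_kQ_{k,i}\le Q_{k,i}$.

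(b) For $k\le l\le i+1$, let $\xi^l$ start from $X(k)$ at time $k$, with weight $V$ up to time $l$ and $V'$ afterwards. On $(k,i+1]$ we have $\xi^k=\xi'$ and $\xi^{i+1}=\xi$. A mismatch in $I_i$ is therefore a mismatch of some pair $(\xi^l,\xi^{l+1})$.

The potentials of this pair agree up to time $l$. Until their first mismatch, they then differ by at most $\eta_l(1+N_l)e^{-(s-l-1)}$. Given $\cG_l$, this mismatch is $s$ with probability at most $e\eta_l(1+N_l)p_{l,s}$. After time $\lceil s\rceil\ge l+1$ the two weights are equal. Part~(a) and~\eqref{key} give the bound $\eta_lG_{l,i}$ for this pair.
\end{proof}

\subsection{Increments of the Kernel}
For a neuron started at a finite time $a\le j$, put $\Delta_j(\xi)=\Gamma(\theta_a\xi)(I_{j-a})$. Definition~\ref{def:mem}, applied to the shifted Poisson processes, gives
\begin{equation}\label{loc}
|\Delta_j(\xi)|\le D^{(j)},\qquad\big|\Delta_j(\xi)-\Gamma(\theta_{j-L}\xi)(I_L)\big|\le D_L^{(j)},\quad0\le L\le j-a.
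\end{equation}
If $a=-\infty$, the sequence $(\Gamma(\theta_{j-L}\xi)(I_L))_L$ is Cauchy by the same inequality, since $\liminf D_L=0$ almost surely. We define $\Delta_j(\xi)$ as its limit, and~\eqref{loc} still holds.

If two neurons started by time $j-L$ have no mismatch in $(j-L,j+1]$, their increments $\Delta_j$ thus differ by at most $2D_L^{(j)}$. This is also true for $L=-1$. Two estimates follow.

\smallskip\noindent{\sc Forgetting.} In the setting of Lemma~\ref{lem:couple}(a), for $j=k+n$ and $L=\lfloor n/2\rfloor$,
\begin{equation}\label{F}
\E\big[|\Delta_j(\xi)-\Delta_j(\xi')|\mid\cG_k\big]\le A_n^{(j)},\qquad A_n=2D_L+2DQ_{-n,-L}.
\end{equation}

\noindent{\sc Sensitivity.} Suppose that the neurons are identical up to time $k$, and that $\eta_k,\dots,\eta_j$ are as in Lemma~\ref{lem:couple}(b). Distinguishing the interval $I_i$ of the last mismatch before $j+1$, we get
\begin{equation}\label{S}
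\E\big[|\Delta_j(\xi)-\Delta_j(\xi')|\mid\cG_k\big]\le\sum_{l=k}^j\eta_lB_{l,j},\qquad B_{l,j}=2\sum_{i=l}^jG_{l,i}D^{(j)}_{j-i-1}.
\end{equation}

Put $\rho_p(n)=\sup_{n'\ge n}\|A_{n'}\|_p$. Lemma~\ref{lem:good} and dominated convergence give $\rho_1(n)\to0$. If the memory is summable, H\"older's inequality gives, for all $p<\infty$,
\begin{equation}\label{sum}
\sum_{n\ge0}\rho_p(n)<\infty,\qquad\sum_{l\le j}\|B_{l,j}\|_p=\sum_{l\le0}\|B_{l,0}\|_p<\infty.
\end{equation}

\begin{proposition}[Equilibrium]\label{prop:eq}
For $|w|\le R$, there is a unique neuron $(\hat X^w,\hat\xi^w)$ with weight $w$ started at $-\infty$. It is stationary, and $\Psi(w)=\E\Delta_0(\hat\xi^w)$. If a neuron started by time $k$ has a constant $\cF_k$-measurable weight $v$ on $(k,\infty)$, then
\begin{equation}\label{mean}
\big\|\E_k\Delta_{k+n}(\xi)-\Psi(v)\big\|_p\le2\rho_p(n).
\end{equation}
\end{proposition}
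\begin{proof}
Consider the neurons with weight $w$ started from $x_0$ at the times $-n$, and put $a_n=-\lfloor n/2\rfloor$. By Lemmas~\ref{lem:good} and~\ref{lem:couple}(a) and the Borel--Cantelli lemma, for large $n$ the $n$th and the $(n+1)$th have no mismatch after $a_n$. Their potentials at $s\ge a_n$ then differ by at most $2R(2+S(a_n))e^{a_n-s}$, which is summable in $n$. The limit is a neuron, since almost surely no mark equals its limiting threshold.

Lemma~\ref{lem:couple}(a) with $k\to-\infty$ shows that two such neurons have the same spikes, hence the same potential. Uniqueness implies stationarity under all real shifts.

Let $\Psi_n(w)=\E\Delta_n(\xi^w)$. By~\eqref{F}, $|\Psi_n(w)-\E\Delta_0(\hat\xi^w)|\le\rho_1(n)$, which identifies $\Psi$. Finally, the neuron $\xi'$ started from $x_0$ at time $k$ with weight $v$ satisfies $\E_k\Delta_{k+n}(\xi')=\Psi_n(v)$. Comparing it with $\xi$ by~\eqref{F} gives~\eqref{mean}.
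\end{proof}

\subsection{Regularity of the Averaged Drift}
\begin{proposition}\label{prop:reg}
The map $w\mapsto\Delta_0(\hat\xi^w)$ is continuous in $L^1$. If the memory is summable, $\Psi$ has the properties stated in Theorem~\ref{th:main}(a).
\end{proposition}
\begin{proof}
Let $w,w'\in(-R,R)$. For $k\le1$, let $\xi^k$ follow $\hat\xi^w$ up to time $k$ and have weight $w'$ afterwards. By~\eqref{F}, $\|\Delta_0(\xi^k)-\Delta_0(\hat\xi^{w'})\|_1\le\rho_1(-k)$ for $k\le0$. For fixed $k$, Lemma~\ref{lem:couple}(b) shows that $\xi^k$ and $\hat\xi^w$ have a mismatch before time $1$ with probability $O(|w-w'|)$. Since $D$ is integrable, continuity follows. We also get
\begin{equation}\label{series}
\Psi(w')-\Psi(w)=\sum_{k\le0}\E\big[\Delta_0(\xi^k)-\Delta_0(\xi^{k+1})\big].
\end{equation}
By~\eqref{S}, the $k$th term has norm at most $|w-w'|\,\E B_{k,0}$. If the memory is summable, $\Psi$ is therefore Lipschitz on $(-R,R)$, by~\eqref{sum}.

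By dominated convergence in~\eqref{series}, it remains to differentiate $w'\mapsto\E\Delta_0(\xi^k)$ at $w$, for fixed $k$. For a set $A$ of candidates in $(k,1]$, let $x_A(s,w')$ be the potential started from $\hat X^w(k)$, with weight $w'$, when the postsynaptic spikes are forced to be $A$. Then
\[
\E[\Delta_0(\xi^k)\mid\cG_k]=\sum_A\delta_A\prod_{s\in A}\frac{\beta(x_A(s-,w'))}{\Lambda(s)}\prod_{s\notin A}\Big(1-\frac{\beta(x_A(s-,w'))}{\Lambda(s)}\Big).
\]
The products are over the candidates in $(k,1]$. The increment $\delta_A$ produced by the resulting train does not depend on $w'$. By~\eqref{S}, the difference quotients at $w$ are dominated by $\sum_lB_{l,0}$. It thus suffices to show that each factor is almost surely differentiable at $w$.

Let $w\ne0$. Call a function $\varphi$ of $w'$ \emph{regular} if it is differentiable at $w$ and if $\varphi(w)=0$ implies $\varphi'(w)=0$. We claim that, if $\varphi$ is regular, then for almost every $u>0$ the function $\beta(e^{-u}\varphi)$ is differentiable at $w$ and the functions
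\[
e^{-u}\varphi,\qquad e^{-u}\varphi+w',\qquad\bar g(e^{-u}\varphi)
\]
are regular. There are two cases.
\begin{itemize}
\item If $\varphi(w)=0$, then $\varphi'(w)=0$. As $\beta$ and $\bar g$ are locally Lipschitz, both compositions have derivative $0$. The second function equals $w\ne0$ at $w$.
\item If $\varphi(w)\ne0$, then for almost every $u$ the point $x=e^{-u}\varphi(w)$ differs from $-w$ and is a point of differentiability of $\beta$ and $\bar g$. It also avoids the zeros of $\bar g$ with nonzero derivative, which are isolated and hence countable.
\end{itemize}
This proves the claim. The potential at time $k$ does not depend on $w'$, so it is regular. Given $\cF_k$ and given the number and types of the points of $\xi^*$ in $(k,1]$, the gaps between these points have a joint density. Induction over the points concludes the proof for $w\ne0$.

If $w=0$ and $\beta,g$ are differentiable at $0$, the same induction applies with ``differentiable at $w$'' in place of ``regular''.
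\end{proof}

\section{Proofs of the Averaging Principles}\label{sec:proofs}

\subsection{Localization}
The function $\Psi$ is continuous, by Proposition~\ref{prop:reg} or, under Assumptions~MK, by the Appendix. Fix $T<T^*$. The solutions of~\eqref{ODE} on intervals $[0,t]$, $t\le T$, are uniformly bounded. Otherwise, stop a sequence of them at the spheres of integer radius. The Arzel\`a--Ascoli theorem and a diagonal extraction would give a solution that blows up by time $T$. Take $R$ large, so that all these solutions satisfy $|y|\le R-1$.

Let $\tau=\inf\{t:|Y_\eps(t)|\ge R\}$. Put $\bar Y(t)=Y_\eps(t)$ for $t<\tau$ and $\bar Y(t)=Y_\eps(\tau-)$ for $t\ge\tau$, and let $\bar W$ be its last coordinate. From now on, $\xi$ is the train with weight $V(s)=\bar W(\eps s-)$, started from $x_0$ at time $0$. It coincides with the original train on $(0,\tau/\eps]$. With $Y_k=\bar Y(\eps k)$ and $V_k=\bar W(\eps k)$,
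\begin{equation}\label{eta}
\sup_{k\le s\le j+1}|\bar Y(\eps s)-Y_k|\le\eta_{k,j}:=C\eps\sum_{i=k}^j\big(1+D^{(i)}\big).
\end{equation}
This bound is a function of $\xi^*$, so it can be used in Lemma~\ref{lem:couple}(b) and in~\eqref{S}. Define
\[
\cM_\eps(t)=\eps\Gamma(\xi)((0,t/\eps])-\int_0^t\Psi(\bar W(u))\diff u,\quad\cR_\eps(t)=\int_{(0,t]}\sigma(\bar Y(u-))\diff\cM_\eps(u).
\]
Then
\begin{equation}\label{pert}
Y_\eps(t)=y_0+\int_0^tf(Y_\eps(u))\diff u+\cR_\eps(t),\qquad t\le\tau.
\end{equation}

\subsection{Proof of Theorem~\ref{th:av}}
We first show that
\begin{equation}\label{H}
\sup_{t\le T}|\cM_\eps(t)|\longrightarrow0\quad\text{in probability.}
\end{equation}
Under Assumptions~MK this is done in the Appendix. In the other case, put $\chi_j=\Delta_j(\xi)-\Psi(V_j)$. Let $\xi^{[k]}$ follow $\xi$ up to time $k\le j$ and have weight $V_k$ afterwards. Then
\begin{equation}\label{three}
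\chi_j=\big[\Delta_j(\xi)-\Delta_j(\xi^{[k]})\big]+\big[\Delta_j(\xi^{[k]})-\Psi(V_k)\big]+\big[\Psi(V_k)-\Psi(V_j)\big].
\end{equation}
Fix $L=j-k$. By~\eqref{eta}, Lemma~\ref{lem:couple}(b) and the integrability of $D$, the first term tends to $0$ in $L^1$, uniformly in $k$. So does the third, by continuity of $\Psi$. With~\eqref{mean},
\[
\limsup_{\eps\to0}\sup_{j\ge L}\|\E_{j-L}\chi_j\|_1\le2\rho_1(L).
\]
Write $\partial_k=\E_{k+1}-\E_k$. As $\chi_j$ is $\cF_{j+1}$-measurable,
\begin{equation}\label{dec}
\chi_j=\sum_{i=0}^{L\wedge j}\partial_{j-i}\chi_j+\E_{(j-L)^+}\chi_j.
\end{equation}
For fixed $i$, the $\partial_{j-i}\chi_j$ are martingale differences. Truncation of $\chi_j$ at a level $K$ and Doob's inequality give
\[
\eps\,\E\max_{n\le T/\eps}\Big|\sum_{i\le j<n}\partial_{j-i}\chi_j\Big|\le CK\sqrt\eps+C\sup_j\E\big[|\chi_j|\ind{|\chi_j|>K}\big].
\]
Recall that $|\chi_j|\le C+D^{(j)}$. Let $\eps\to0$, then $K\to\infty$, then $L\to\infty$. We obtain $\eps\max_{n\le T/\eps}|\sum_{j<n}\chi_j|\to0$ in $L^1$. This gives~\eqref{H}, by~\eqref{eta}, the continuity of $\Psi$ and the fact that $\eps\max_{j\le T/\eps}D^{(j)}\to0$.

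The rest of the proof is common to both cases. By the ergodic theorem, $\eps\sum_{0\le j\le t/\eps}D^{(j)}\to t\,\E D$ locally uniformly. Hence $\bar Y$ is tight with continuous limit points, and the variation of $\cM_\eps$ on $[0,T]$ is bounded in probability. Approximating $\sigma(\bar Y)$ by a step function, we deduce from~\eqref{H} that $\sup_{t\le T}|\cR_\eps(t)|\to0$ in probability.

By~\eqref{pert}, the pair $(Y_\eps(\cdot\wedge\tau\wedge T),\tau\wedge T)$ is then tight, and each limit point $(y,\tau')$ is a solution of~\eqref{ODE} stopped at $\tau'$. Such a path is bounded by $R-1$, whereas $|Y_\eps(\tau)|\ge R$. Therefore $\P(\tau\le T)\to0$. As $T<T^*$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{th:main}}
Part~(a) is Proposition~\ref{prop:reg}.

\smallskip\noindent{\sc Rate of Convergence.}
Let $p\ge4$ and $\tilde\chi_j=\sigma(Y_j)\chi_j$. Since $\sigma$ and $\Psi$ are Lipschitz on bounded sets, Relation~\eqref{eta} gives
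\[
\sup_{t\le T}\Big|\cR_\eps(t)-\eps\sum_{j<\lfloor t/\eps\rfloor}\tilde\chi_j\Big|\le C\eps^2\sum_{j\le T/\eps}\big(1+D^{(j)}\big)^2+C\eps\max_{j\le T/\eps}\big(1+D^{(j)}\big).
\]
The right-hand side is $O(\eps^{3/4})$ in $L^p$.

Write $\tilde\chi_j=(\sigma(Y_j)-\sigma(Y_k))\chi_j+\sigma(Y_k)\chi_j$. Bound the three terms of~\eqref{three} by~\eqref{S}, by~\eqref{mean} and by the Lipschitz property of $\Psi$, respectively. With~\eqref{sum} and~\eqref{eta}, this yields
\begin{equation}\label{mix}
\|\E_k\tilde\chi_{k+n}\|_p\le C\big(\rho_p(n)+\eps(n+1)\big),\qquad k,n\ge0.
\end{equation}
The sequence $\rho_p$ is nonincreasing and summable, so $n\rho_p(n)\to0$. We can thus choose $L=L_\eps\to\infty$ such that $\sqrt\eps L\to0$ and $\rho_p(L)/\sqrt\eps\to0$. Apply~\eqref{dec} to $\tilde\chi_j$ with this $L$. By~\eqref{mix}, the remainders satisfy
\begin{equation}\label{rem}
\sqrt\eps\sum_{j\le T/\eps}\|\E_{(j-L)^+}\tilde\chi_j\|_p\le C\Big(\sqrt\eps\sum_{j<L}\rho_p(j)+\frac{\rho_p(L)}{\sqrt\eps}+\sqrt\eps(L+1)\Big)\longrightarrow0.
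\end{equation}
We have $\|\partial_{j-i}\tilde\chi_j\|_p\le2\|\E_{j-i+1}\tilde\chi_j\|_p$. With the convention $\rho_p(-1)=1$, Burkholder's inequality and~\eqref{mix} give
\begin{equation}\label{BDG}
\sqrt\eps\,\Big\|\max_{n\le T/\eps}\Big|\sum_{i\le j<n}\partial_{j-i}\tilde\chi_j\Big|\Big\|_p\le C\big(\rho_p(i-1)+\eps i\big).
\end{equation}
Sum over $i\le L$. As $\eps L^2\to0$, we obtain $\|\sup_{t\le T}|\cR_\eps(t)|\|_p\le C\sqrt\eps$.

By~\eqref{pert} and Gr\"onwall's lemma, $\sup_{t\le T\wedge\tau}|Y_\eps(t)-y(t)|\le C\sup_{t\le T}|\cR_\eps(t)|$. The left-hand side is at least $1$ when $\tau\le T$. Part~(b) follows.

\smallskip\noindent{\sc Martingale Approximation.}
For $|w|\le R$, define
\[
d(w)=\sum_{i\ge0}\partial_0\Delta_i(\hat\xi^w).
\]
By~\eqref{mean}, the series converges in $L^p$, uniformly in $w$. By Proposition~\ref{prop:reg} and~\eqref{loc}, the map $w\mapsto d(w)$ is continuous in $L^2$. We claim that
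\begin{equation}\label{MA}
\sup_{t\le T}\Big|\frac{\cR_\eps(t)}{\sqrt\eps}-\sqrt\eps\sum_{k<\lfloor t/\eps\rfloor}\sigma(y(\eps k))\,d(w(\eps k))^{(k)}\Big|\longrightarrow0\quad\text{in }L^2.
\end{equation}

For a deterministic $w$ and $j\ge n$, insert the neuron that follows $\xi$ up to time $j-n$ and then has weight $w$. Relations~\eqref{S} and~\eqref{F} give
\[
\|\Delta_j(\xi)-\Delta_j(\hat\xi^w)\|_1\le C\big\|\eta_{j-n,j}+|V_{j-n}-w|\big\|_2+\rho_1(n).
\]
Fix $i$, and take $j=k+i$ and $w=w(\eps k)$. By part~(b) and~\eqref{eta}, the first term on the right tends to $0$, uniformly in $n\le k\le T/\eps$. All the variables involved are bounded in $L^4$. Letting $\eps\to0$ and then $n\to\infty$, we get
\[
\eps\sum_{k\le T/\eps}\Big\|\tilde\chi_{k+i}-\sigma(y(\eps k))\big[\Delta_{k+i}(\hat\xi^{w(\eps k)})-\Psi(w(\eps k))\big]\Big\|_2^2\longrightarrow0.
\]
By Doob's inequality, in the $i$th sum of~\eqref{BDG} we may thus replace $\partial_k\tilde\chi_{k+i}$ by $\sigma(y(\eps k))\partial_k\Delta_{k+i}(\hat\xi^{w(\eps k)})$. Extending its range from $k<n-i$ to $k<n$ costs $O(\eps^{1/4})$ in $L^2$. The indices $i>J$ contribute at most $C\sum_{i\ge J}\rho_p(i)+o(1)$ to each of the two terms of~\eqref{MA}. With~\eqref{rem}, letting $J\to\infty$ proves the claim.

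The same argument applies to a constant weight $w$, with $\sigma$ the identity. It shows that $\Gamma(\xi^w)((0,n])-n\Psi(w)-\sum_{k<n}d(w)^{(k)}$ is $o(\sqrt n)$ in $L^2$. Hence $\Sigma(w)=\E[d(w)d(w)^\top]$, which is continuous.

\smallskip\noindent{\sc Gaussian Limit.}
We use Theorem~7.1.4 of~\cite{EK}: if the largest jumps of martingales started at $0$ tend to $0$ in $L^1$, and if their quadratic variations converge in probability to a continuous deterministic function, then they converge in distribution to the Gaussian martingale with this covariance.

The largest jump of the martingale in~\eqref{MA} is $O(\eps^{1/4})$ in $L^4$. Approximate $y$ by a step function and use the $L^2$ continuity of $d$. The ergodic theorem then shows that its quadratic variation tends to $\int_0^t\sigma(y(u))\Sigma(w(u))\sigma(y(u))^\top\diff u$. Thus $\cR_\eps/\sqrt\eps$ converges in distribution to $\int_0^\cdot\sigma(y)\Sigma(w)^{1/2}\diff\mathcal B$.

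Let $\zeta_\eps=(Y_\eps-y)/\sqrt\eps$. On $\{\tau>T\}$, Relation~\eqref{pert} gives, for $t\le T$,
\[
\Big|\zeta_\eps(t)-\int_0^tf'(y(u))\zeta_\eps(u)\diff u-\frac{\cR_\eps(t)}{\sqrt\eps}\Big|\le\sup_{[0,T]}|\zeta_\eps|\int_0^T\varpi\Big(u,\sup_{[0,T]}|Y_\eps-y|\Big)\diff u.
\]
Here $\varpi(u,r)$ is the supremum of $|f(y(u)+v)-f(y(u))-f'(y(u))v|/|v|$ over $0<|v|\le r$ with $y(u)+v\in\cY$. It is bounded for $r\le2R$, and it tends to $0$ with $r$ for almost every $u$. By part~(b), the right-hand side tends to $0$ in probability. The solution of a linear integral equation depends continuously on its forcing term, and part~(c) follows.\qed

\section{Pair-Based Rules}\label{sec:pair}

Let $\Phi:\R\to\R^q$ be a Borel function and $c_1,c_2\in\R^q$. The \emph{all-to-all} kernel is
\begin{multline*}
\Gamma(m)(\diff s)=\Big(c_1+\int_{(0,s)}\Phi(u-s)m_2(\diff u)\Big)m_1(\diff s)\\
+\Big(c_2+\int_{(0,s)}\Phi(s-u)m_1(\diff u)\Big)m_2(\diff s).
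\end{multline*}
Let $\hat X^{w,+}$ be the solution of~\eqref{fast} with weight $w$ that equals $\hat X^w$ before time $0$ and receives an additional presynaptic spike at time $0$. The firing rate and the cross-correlation are
\[
\nu(w)=\E\beta(\hat X^w(0)),\qquad\mu(u,w)=\lambda\,\E\beta(\hat X^{w,+}(u)).
\]
Note that $\mu(u,w)=\lambda\nu(w)$ for $u<0$.

\begin{theorem}[General Plasticity Curves]\label{th:pair}
Suppose that Assumptions~N hold, that $b,\sigma$ are locally Lipschitz and that $\int_\R|\Phi|<\infty$. Then
\begin{equation}\label{Psipair}
\Psi(w)=c_1\lambda+c_2\nu(w)+\int_\R\Phi(u)\mu(u,w)\diff u,
\end{equation}
and $\Psi$ is locally Lipschitz. The process $Y_\eps$ converges in probability, locally uniformly on $[0,T^*)$, to the unique solution of~\eqref{ODE}.

If $\sum_{k\in\Z}(1+|k|)\sup_{I_k}|\Phi|<\infty$, then Theorem~\ref{th:main} applies.
\end{theorem}
\begin{proof}
For $L\ge0$, Definition~\ref{def:mem} is satisfied with
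\[
D_L=\iint\ind{s\vee s'\in I_0,\ s\wedge s'\le-L}\,|\Phi(s'-s)|\,\cN(\diff s)\,\cC(\diff s').
\]
For $D$, take the same integral with $L=-1$, plus $(|c_1|+|c_2|)N_0$. By the Mecke formula~\cite[Chapter~4]{LP}, the mean measure of $\cN\otimes\cC$ has a density bounded by $\lambda\E\beta^*(R(3+S(0)))$. Hence $\E D<\infty$ and $\E D_L\le C\int_{|u|\ge L}|\Phi(u)|\diff u$, so the memory is fading. The double integral is also at most
\[
2N_0\sum_{k\le-L-1}N_k\sup\big\{|\Phi(u)|:|k|-1\le|u|\le|k|+1\big\},
\]
which gives summable memory under the last condition of the theorem.

By the Mecke formula again, the mean measure of $\cN\otimes\hat\xi_2^w$ has density $\mu(s'-s,w)$. Since $\Psi(w)=\E\Delta_0(\hat\xi^w)$, Relation~\eqref{Psipair} follows.

In view of Theorem~\ref{th:av}, it remains to show that $\mu(u,\cdot)$ is Lipschitz on $[-R,R]$, uniformly in $u$. Let $X=\hat X^{w,+}$ and $X'=\hat X^{w',+}$, and let $J_i$ be the indicator of a mismatch in $I_i$. Insert the neuron that follows $X$ up to time $k$ and then has weight $w'$. Apply both parts of Lemma~\ref{lem:couple} and let $k\to-\infty$. This gives
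\[
\E[J_i\mid\cE]\le|w-w'|\sum_{l\le i}G_{l,i}.
\]
Considering the last mismatch before $u$, we also have
\[
|X(u)-X'(u)|\le|w-w'|(1+S(u))+2R\sum_{i<u}J_i\,(2+S(i)+N_i)\,e^{i+1-u}.
\]
Multiply by $Ce^{CS(u)}$, which bounds the relevant Lipschitz constant of $\beta$, and condition on $\cE$. H\"older's inequality and Lemma~\ref{lem:good} yield $\E|\beta(X(u))-\beta(X'(u))|\le C|w-w'|$, with $C$ independent of $u$.
\end{proof}

For $d=1$, $b=0$, $\sigma=(1,-1)$ and $\Phi=(\Phi_p,\Phi_d)$, Relation~\eqref{ODE} is the equation of~\cite{KGH}. This proves the conjecture of Appendix~B of~\cite{RV2}. For the linear neuron of that paper, with $g=0$, $\beta(x)=\nu_0+\beta_0x$ on $\R_+$ and $w\ge0$, we have $\hat X^{w,+}(u)=w(S(u)+e^{-u}\ind{u\ge0})$, so that
\[
\int_\R\Phi(u)\mu(u,w)\diff u=\lambda(\nu_0+\lambda\beta_0w)\int_\R\Phi(u)\diff u+\lambda\beta_0w\int_0^\infty e^{-u}\Phi(u)\diff u.
\]

\section{Calcium-Based and Triplet-Based Rules}\label{sec:cal}

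In this section the kernel is Markovian, and $|\cdot|$ is the $\ell^1$ norm.

\medskip\noindent{\bf Assumptions~C (Contraction).}
\begin{enumerate}
\item For $i=1,2$, the map $z\mapsto z+k_i(z)$ is $K_i$-Lipschitz, with $K_i\ge1$ and
\begin{equation}\label{contr}
\lambda\log K_1+\|\beta\|_\infty\log K_2<\gamma_*,
\end{equation}
where $\infty\cdot0=0$.
\item For some $a\in(0,1]$, each $n_j$ satisfies
\[
|n_j(z)-n_j(z')|\le C(1+|z|+|z'|)^C|z-z'|^a.
\]
In addition, $n_0$ may contain finitely many terms proportional to $\ind{z_i\ge\theta}$, with $\theta\ne k_{0,i}/\gamma_i$.
\end{enumerate}

\begin{proposition}\label{prop:markov}
Under Assumptions~C, the kernel has summable memory. If Assumptions~N also hold, then so do Assumptions~MK.
\end{proposition}
\begin{proof}
Let $Z,Z'$ be two solutions started from $z_0$ by time $-L$, driven by trains dominated by $\xi^*$ that agree on $(-L,1]$. By~\eqref{Zstar}, on $I_0$,
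\[
1\wedge|Z-Z'|\le u_L:=1\wedge\Big(2Z^*_{-L}\,e^{-\gamma_*L}K_1^{\cN((-L,1])}K_2^{\cC((-L,1])}\Big).
\]
If $K_2>1$, then $\cC$ is dominated by a Poisson process with rate $\|\beta\|_\infty$. Condition~\eqref{contr}, Chernoff's bound for the Poisson variables and Markov's inequality for $Z^*_{-L}$ give $\|u_L\|_p\le Ce^{-cL}$ for each $p$.

The indicators of $\{Z_i\ge\theta\}$ and $\{Z'_i\ge\theta\}$ differ only if $|Z_i-\theta|\le|Z-Z'|$. Between two spikes, $Z_i$ is monotone and its speed is bounded below near $\theta$. They thus differ during a time at most $C(1+N_0)u_L$ in $I_0$. Altogether we can take $D_L=C(1+N_0)(Z_0^*)^Cu_L^a$, and the memory is summable.

An invariant distribution $\Pi_w$ exists, by the Appendix. Under Assumptions~N, two copies of $(X,Z)$ with arbitrary initial states have finitely many mismatches, by Lemmas~\ref{lem:good} and~\ref{lem:couple}(a) with $R$ large. Their distance then tends to $0$, by~\eqref{contr} and the law of large numbers. Hence $\Pi_w$ is unique. Finally, $Z_i$ spends no time at $\theta$, so that $\Pi_w(z_i=\theta)=0$.
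\end{proof}

Condition~\eqref{contr} always holds for constant jumps, and for jumps that reset coordinates to constants, since then $K_1=K_2=1$. Under Assumptions~N, with $b,\sigma$ locally Lipschitz, Theorem~\ref{th:main} therefore applies to the following rules.
\begin{enumerate}
\item {\sc Calcium-Based Rules.} Here $Z$ is the calcium concentration, $k_0=0$, and $n_0(z)=(\ind{z\ge\theta_p},\ind{z\ge\theta_d})$ with $\theta_p,\theta_d>0$. For the continuous model with these thresholds, convergence is only observed numerically in~\cite{RV2}.
\item {\sc Triplet-Based Rules.} Here the $n_j$ contain products of coordinates of $Z$, which Assumptions~B of~\cite{RV2} exclude. Products of any degree are allowed, also with factors $(z_i-\theta)^+$.
\end{enumerate}

\section{Counterexamples}\label{sec:counter}

\subsection{A H\"older Activation Function}
The first example is a Peano phenomenon, in the spirit of~\cite{BB}, in which the selected solution depends on $\eps$.

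\begin{proposition}\label{ce:holder}
For each $a\in(0,1)$, there is a model with $\beta(x)=(x^+)^a$ such that $W_\eps(1)$ does not converge in distribution. It satisfies Assumptions~A and~B of~\cite{RV2}, Assumptions~MK, and all hypotheses of Theorem~\ref{th:main} except the Lipschitz condition on $\beta$.
\end{proposition}
\begin{proof}
Take the main model of~\cite{RV2} with $\lambda=\alpha=\gamma=\ell=1$, $g=0$, $k_0=k_1=k_2=0$ and $K_W=\R$. Let $z_0=1$, so that $Z(s)=e^{-s}$, and let the other initial values be $0$. Set
\begin{gather*}
\Gamma_p(\diff s)=Z(s)\diff s+m_2(\diff s),\qquad\Gamma_d(\diff s)=Z(s)\diff s,\\
M(\omega_p,\omega_d,w)=\omega_p-\omega_d\big(1+\tfrac12\sin\log\omega_d\big).
\end{gather*}
The function $\omega(1+\frac12\sin\log\omega)$, extended by $0$ at $0$, is increasing and Lipschitz. The only invariant distribution is the law of $(wS(0),0)$. The stated hypotheses thus hold. We have
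\begin{gather*}
\Omega_{\eps,d}(t)=\frac{\eps}{1-\eps}\big(e^{-t}-e^{-t/\eps}\big)\le\eps,\\
\frac{\diff W_\eps(t)}{\diff t}=e_\eps(t)+\eps\int_{(0,t/\eps]}e^{-(t-\eps s)}\xi_2(\diff s),\qquad e_\eps=-\tfrac12\Omega_{\eps,d}\sin\log\Omega_{\eps,d}.
\end{gather*}
For small $\eps$ and $3\eps\le t\le1$, $\log(\Omega_{\eps,d}(t)/\eps)$ lies in $[-1.1,0.1]$. Take $\eps=e^{2-n\pi}$ with $n$ large. Then $|e_\eps|\le\eps/2$ everywhere and $(-1)^{n+1}e_\eps\ge\eps/10$ on $[3\eps,1]$. In particular $(-1)^{n+1}\int_0^te_\eps\ge0$ for $18\eps\le t\le1$.

\smallskip\noindent{\sc Even $n$.} Until the first postsynaptic spike, $W_\eps\le2\eps^2$ on $[0,18\eps]$ and $W_\eps\le0$ on $[18\eps,1]$. Hence $X(s)\le2\eps^2e^{18-s}\cN((0,18])$. A postsynaptic spike occurs before time $1/\eps$ with probability $O(\eps^{2a})$. Thus $W_\eps(1)\to0$ in probability.

\smallskip\noindent{\sc Odd $n$.} Now $W_\eps$ is nonnegative and nondecreasing on $[18\eps,1]$, and $W_\eps(1/4)\ge v_0:=\eps/50$. We work on the event $\{\cN((0,18])=0\}$, on which $X\ge0$ up to time $1/\eps$. For a constant $K$ to be chosen, put
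\[
v_j=2^jv_0,\qquad h_j=Kv_j^{(1-a)/2},\qquad t_0=1/4,\qquad t_{j+1}=t_j+2h_j.
\]
There is $v_*\in(0,1]$, depending on $K$ but not on $\eps$, such that $t_{j+1}\le1$ whenever $v_j\le v_*$. We consider only these $j$.

Call an interval $(2i,2i+2]$ \emph{$j$-active} if $\cN$ has a point in $I_{2i}$ and $\cP$ has a point in $(0,(v_je^{-2})^a]\times I_{2i+1}$. The number of $j$-active intervals contained in $(t_j/\eps,(t_j+h_j)/\eps]$ is binomial. Its mean is at least $2ch_jv_j^a/\eps$, with $c$ independent of $K$. By Chebyshev's inequality, it is at least $ch_jv_j^a/\eps$ for every $j$, outside an event of probability
\[
C\sum_j\eps v_j^{-(1+a)/2}=O\big(\eps^{(1-a)/2}\big).
\]
If $W_\eps(t_j)\ge v_j$, each of these intervals contains a postsynaptic spike. The derivative of $W_\eps$ is then at least $ce^{-1}h_jv_j^a$ on $[t_j+h_j,t_{j+1}]$, so that $W_\eps(t_{j+1})\ge ce^{-1}K^2v_j$. Choose $K$ with $ce^{-1}K^2\ge2$. By induction on $j$, we obtain $\liminf\P(W_\eps(1)\ge v_*)\ge e^{-18}$ along odd $n$.
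\end{proof}

\subsection{Nonsummable Memory}
\begin{proposition}
Let $\varphi:\R_+\to[0,1]$ be continuous and nonincreasing, with limit $0$ and $\sum_L\varphi(L)=\infty$. There is a model satisfying Assumptions~N, with $D=1$ and $D_L=\varphi(L)$, for which $\Psi$ is not locally Lipschitz. If $\varphi(u)=(1+u)^{-a}$ with $0<a<1$, Relation~\eqref{ODE} has several solutions.
\end{proposition}
\begin{proof}
Take $\lambda=1$, $g=0$, $\beta(x)=x^+$, $d=1$, $b=0$, $\sigma=1$ and $y_0=0$. Let $\Gamma(m)(\diff s)=\varphi(A(s))\diff s$, where $A(s)$ is the time elapsed since the last point of $m_2$, with $\varphi(A(s))=0$ if there is none. The values of $D$ and $D_L$ are immediate, and $\Psi(0)=0$.

For $w>0$ we have $\hat X^w=wS$. Thus $\Psi(w)=\E\varphi(A)$, where
\[
\P(A\le u)=1-\E\exp\Big(-w\int_{-u}^0S(s)\diff s\Big).
\]
As $w\downarrow0$, $\P(A\le u)/w\to u$. Fatou's lemma gives
\[
\liminf_{w\downarrow0}\frac{\Psi(w)}w\ge-\int_0^\infty u\diff\varphi(u)=\int_0^\infty\varphi(u)\diff u=\infty.
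\]
By the ergodic theorem, $\P(A\le1/w)\to1-e^{-1}$, so $\Psi(w)\ge c\varphi(1/w)$ for small $w$. For $\varphi(u)=(1+u)^{-a}$, the function $1/\Psi$ is then integrable at $0+$. Hence the ODE has a solution that leaves $0$, besides the zero solution.
\end{proof}

\subsection{Several Invariant Distributions}
\begin{proposition}\label{ce:inv}
Let $\ell=1$, $k_0=k_2=0$ and $k_1(z)=(K_1-1)z/(1+z)$, with $\lambda\log K_1>\gamma$. For every $w$, the process $(X,Z)$ has at least two invariant distributions.
\end{proposition}
\begin{proof}
By the Appendix, the time averages of the laws of $(X,Z)$ have invariant limit points. Starting from $z_0=0$ gives one carried by $\{z=0\}$. The generator applied to $z^{-a}$ equals
\[
z^{-a}\Big[a\gamma+\lambda\Big(\Big(1+\frac{K_1-1}{1+z}\Big)^{-a}-1\Big)\Big].
\]
For small $a>0$, the bracket is negative at $z=0$, so this expression is at most $C-cz^{-a}$. Starting from $z_0>0$, we have $Z(s)\ge z_0e^{-\gamma s}$, and Dynkin's formula gives $\sup_s\E[Z(s)^{-a}]<\infty$. The corresponding limit points are carried by $\{z>0\}$.
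\end{proof}

This function $k_1$ is nonnegative and belongs to $\mathcal C^1_b$, as required in~\cite{RV2,RV3}. Assumptions~A and~B therefore do not imply that $\Pi_w$ is unique. Since $z+k_1(z)$ is $K_1$-Lipschitz, the threshold for $K_1$ in~\eqref{contr} is sharp when $K_2=1$.

The same computation applies to $-X$ when $w=0$, $g(x)=k_1(x^-)$, $\beta(x)=1\wedge(x+2)^+$ and $\log K_1>1$. Uniqueness of $\Pi_w$ may thus also fail for a reset that is Lipschitz but expanding.

We do not claim that the condition on $K_2$ in~\eqref{contr} is optimal. Our examples concerning $\beta$ and $g$ use the weight $w=0$, and we leave open how far Assumptions~N can be relaxed when the weight stays away from $0$.

\appendix
\section{Markovian Kernels with Continuous Coefficients}

We complete the proof of Theorem~\ref{th:av} under Assumptions~MK. As in~\cite{RV3}, we use Kurtz's method of occupation measures~\cite{Kur}. Let $\Xi=(X,Z)$, and let $(\cT^w_r)$ be its semigroup for the constant weight $w$. By~\eqref{env} and~\eqref{Zstar}, for every $p$ and uniformly over weights bounded by $R$,
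\begin{equation}\label{mom}
\sup_{s\ge0}\E\big[e^{p|X(s)|}+|Z(s)|^p\big]<\infty.
\end{equation}

\smallskip\noindent{\sc Continuity.}
Fix $r>0$, a bounded continuous function $\varphi$, a constant weight $w$ and an initial state $(x,z)$. Almost surely, no point of $\cP$ lies on the graph of $s\mapsto\beta(X(s-))$. Consider the supremum of $|\varphi(\Xi'(r))-\varphi(\Xi(r))|$ over the solutions $\Xi'$ whose initial state and weight function on $(0,r]$ are within $\eta$ of $(x,z)$ and $w$. By induction over the finitely many relevant Poisson points, it tends to $0$ almost surely as $\eta\to0$. Its mean then tends to $0$, locally uniformly in $(w,x,z)$ by a covering argument.

In particular, $(w,x,z)\mapsto\cT_r^w\varphi(x,z)$ is continuous. With~\eqref{mom}, the time averages of the laws of $\Xi$ at constant weight are tight, and their limit points are invariant and satisfy the same moment bounds. Uniqueness has not been used so far.

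Under Assumptions~MK, these averages converge to $\Pi_w$. If $w_n\to w$, every limit point of $(\Pi_{w_n})$ is invariant for the weight $w$, so $\Pi_{w_n}\to\Pi_w$. The function $\psi$ is continuous $\Pi_w$-almost everywhere, and uniformly integrable by~\eqref{mom}. Hence $\Psi(w)=\Pi_w(\psi)$, and $\Psi$ is continuous on $K_W$.

\smallskip\noindent{\sc Proof of Relation~\eqref{H}.}
Let $\Xi$ now be driven by the stopped weight of Section~\ref{sec:proofs}. The continuity estimate above, with~\eqref{eta} and~\eqref{mom}, gives
\[
\sup_{s\ge0}\Big\|\E[\varphi(\Xi(s+r))\mid\cF_s]-\cT_r^{\bar W(\eps s)}\varphi(\Xi(s))\Big\|_1\longrightarrow0.
\]
The variables $\varphi(\Xi(s+r))-\E[\varphi(\Xi(s+r))\mid\cF_s]$ are bounded, and orthogonal at lags larger than $r$. Therefore, for $t\le T$,
\[
\int_0^t\big(\varphi-\cT_r^{\bar W(u)}\varphi\big)(\Xi(u/\eps))\diff u\longrightarrow0\quad\text{in }L^1.
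\]
By~\eqref{eta} and~\eqref{mom}, the pair $(\bar W,\diff u\,\delta_{\Xi(u/\eps)})$ is tight on $[0,T]$. Let $(\bar w,\diff u\,\pi_u)$ be a limit point; $\bar w$ is continuous. Almost surely, for almost every $u$, we have $\pi_u(\varphi)=\pi_u(\cT_r^{\bar w(u)}\varphi)$ for all rational $r$ and all $\varphi$ in a countable determining class. By right-continuity in $r$, $\pi_u$ is invariant, so $\pi_u=\Pi_{\bar w(u)}$.

The continuous mapping theorem and~\eqref{mom} now give
\[
\int_0^t\big[\psi(\Xi(u/\eps))-\Psi(\bar W(u))\big]\diff u\longrightarrow0\quad\text{in probability.}
\]
The convergence is uniform on $[0,T]$, because the integrand is bounded in $L^2$. Finally, $\eps\Gamma(\xi)((0,t/\eps])-\int_0^t\psi(\Xi(u/\eps))\diff u$ is a martingale whose second moment is $O(\eps)$, by~\eqref{mom}. Doob's inequality gives~\eqref{H}.\qed

\end{document}
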